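\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\def\BB{\mathcal B}\def\cA{\mathcal A}\def\cI{\mathcal I}
\def\cO{\mathcal O}\def\cD{\mathcal D}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\fg{\mathfrak g}

\begin{document}
\title[Recovering Zaremba boundary conditions]{Recovering Zaremba boundary conditions on the disk from the spectrum or from the heat content}
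\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Zaremba boundary condition on the disk, with any finite number of arcs, is shown to be determined up to rotation and reflection by the spectrum of the Laplacian, and also by the heat content. No genericity or symmetry is assumed. In particular, the conjecture of Jakobson, Levitin, Nadirashvili and Polterovich that the disk does not admit Dirichlet--Neumann isospectrality is proved. The proof uses explicit nonlocal invariants attached to billiard paths which are diffracted where the boundary condition changes type.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be the closed unit disk in $\R^2$ and let $\Delta=-\partial_1^2-\partial_2^2$. We use polar coordinates $(r,\theta)$ and identify $\partial M$ with $\R/2\pi\Z$. Let $\Sigma\subset\partial M$ be a nonempty finite set of even cardinality. Its points, the {\it junctions}, cut $\partial M$ into closed {\it arcs}, which we assign alternately to two sets $C_D$ and $C_R$. Let $S$ be a real constant. The Zaremba boundary condition $\BB=(C_D,S)$ is
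\begin{equation}\label{1a}
u=0\ \text{ on }C_D,\qquad \partial_ru=Su\ \text{ on }C_R-\Sigma .
\end{equation}
For $S=0$ this is the classical Dirichlet--Neumann problem. Let $\Delta_\BB$ be the operator defined by the form $\int_M|\nabla u|^2-S\int_{\partial M}|u|^2$ on the functions in $H^1(M)$ which vanish on $C_D$. Its spectrum is discrete and is always counted with multiplicity. The {\it heat content} is
$$\beta_\BB(t):=\int_Me^{-t\Delta_\BB}1\,dx .$$

Van den Berg, Gilkey, Kirsten and Kozlov \cite{BGKK} proved that the heat content of a Zaremba problem has a full expansion as $t\downarrow0$ with local coefficients. On the disk, for $S=0$, their formulas give
$$\beta_\BB(t)=\pi-\tfrac2{\sqrt\pi}|C_D|\,t^{1/2}+\tfrac12\big(|C_D|-\#\Sigma\big)t+O(t^{3/2}).$$
This identifies $\BB$ if there is only one Dirichlet arc. By locality, however, every coefficient is a function of $S$, $|C_D|$ and $\#\Sigma$ alone. The same is true of the heat trace expansion of Seeley \cite{Se}. Neither series detects the individual lengths of the arcs, or their order.

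Whether the spectrum itself tells where a drum is clamped was asked by Jakobson, Levitin, Nadirashvili and Polterovich \cite{JLNP}. They found two noncongruent isospectral problems on the half-disk, which differ by an exchange of the Dirichlet and Neumann parts. They conjectured in \cite[Section 3.4]{JLNP}, with numerical evidence for four arcs, that the disk carries no such pair. Further isospectral mixed problems are given in \cite{He,LPP}, and heat contents of isospectral problems are compared in \cite{BDK}. Uniqueness theorems for heat content, within families such as triangles and parallelograms, have been derived from the first local coefficients \cite{EGW,MM}. Our main result solves both inverse problems on the disk.

\begin{theorem}\label{thm-1.1}
Let $\BB=(C_D,S)$ and $\BB'=(C_D',S')$ be Zaremba boundary conditions on the disk. The following assertions are equivalent:
\begin{enumerate}
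\item $\Delta_\BB$ and $\Delta_{\BB'}$ have the same spectrum.
\item $\beta_\BB(t)=\beta_{\BB'}(t)$ for all $t>0$.
\item $S=S'$, and a rotation or a reflection of $M$ maps $C_D$ onto $C_D'$.
\end{enumerate}
\end{theorem}

Taking $S=S'=0$ and $C_D'=C_R$ proves the conjecture of \cite{JLNP}:

\begin{corollary}
Exchanging the Dirichlet and Neumann parts of the boundary of a disk preserves the spectrum only if an isometry exchanges the two parts.
\end{corollary}

\begin{remark}
The radius need not be given, since either datum determines the area. We do assume that both domains are disks and that both sets of junctions are finite.
\end{remark}

We now describe the invariants on which the proof is based. Let $\cA$ be the set of $a>0$ which are congruent modulo $2\pi$ to $\pi$, to a difference of two points of $\Sigma$, or to a difference of two points of $\Sigma'$; the difference $0$ is included. A {\it leg} is a pair $(n,a)$ with $a\in\cA$, $n\in\{1,2,\dots,\infty\}$ and $a\le\pi n$. It represents a billiard path of $n$ chords which advances by $a$ along the circle. Its {\it angle} is $\alpha=a/2n$ and its {\it length} is
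$$\ell(n,a):=2n\sin\frac a{2n},\qquad \ell(\infty,a):=a .$$

\begin{definition}\label{def-reg}
A collection $\cO=\{(n_i,a_i)\}_{i=1}^m$ of legs is {\it regular} if its angles $\alpha_i$ are distinct and lie in $(0,\frac\pi2)$, and if $L:=\sum_i\ell(n_i,a_i)$ is not the total length of any other finite collection of legs, repetitions allowed.
\end{definition}

Let $\sigma$ equal $1$ on $C_R-\Sigma$, $-1$ on $C_D-\Sigma$, and $0$ on $\Sigma$. We use matrices indexed by $\Sigma$. Let $|y\rangle\langle x|$ be the matrix units, let $\mathbf1$ be the column of ones, and let $\gamma$ be the diagonal matrix with entries $\gamma_x=\sigma(x+0)$. Put
\begin{equation}\label{1b}
Y(n,a):=\sum_{x,\,x+a\in\Sigma}\gamma_{x+a}\prod_{j=1}^{n-1}\sigma\Big(x+\frac{ja}n\Big)\,|x+a\rangle\langle x| .
\end{equation}
For any matrix $Y$ and any $\tau>0$, set
$$Y^{(1)}=Y,\quad Y^{(-1)}=Y^\dagger:=\gamma Y^t\gamma,\quad Y[\tau]:=\tau^{\gamma/2}Y\tau^{-\gamma/2},\quad \xi(\tau):=\frac{1-\tau^2}{1+\tau^2}.$$
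Given $m\ge2$ matrices $X_i$ and distinct numbers $\xi_i$, we sum over the $(m-1)!$ cyclic orderings of the indices to define
$$\mathcal C\big(\{X_i,\xi_i\}\big):=\sum_{(i_1\dots i_m)}\frac{\Tr(X_{i_1}\cdots X_{i_m})}{(\xi_{i_1}-\xi_{i_2})(\xi_{i_2}-\xi_{i_3})\cdots(\xi_{i_m}-\xi_{i_1})},$$
and we put
\begin{equation}\label{1c}
\cI_1(Y_1,\tau_1;\dots;Y_m,\tau_m):=\sum_{d\in\{\pm1\}^m}\mathcal C\big(\{Y_i^{(d_i)}[\tau_i^{d_i}],\ d_i\xi(\tau_i)\}\big).
\end{equation}
For $m\ge1$, define $\cI_2$ by the same formula, with the additional pair $(X_0,\xi_0)=(\gamma\mathbf1\mathbf1^t,0)$ included in each $\mathcal C$. We write $\cI_j(\cO,\BB)$ for the value at $Y_i=Y(n_i,a_i)$ and $\tau_i=\tan(\alpha_i/2)$. Then $\xi(\tau_i)=\cos\alpha_i$.

\begin{theorem}\label{thm-1.2}
Let $\cO$ be a regular collection of $m$ legs.
\begin{enumerate}
\item If $\Delta_\BB$ and $\Delta_{\BB'}$ are isospectral and $m\ge2$, then $\cI_1(\cO,\BB)=\cI_1(\cO,\BB')$.
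\item If $\beta_\BB=\beta_{\BB'}$, then $\cI_2(\cO,\BB)=\cI_2(\cO,\BB')$.
\end{enumerate}
\end{theorem}

Up to a universal factor, $\cI_1$ is the leading coefficient of the wave trace at time $L$. The closest earlier results are the trace formulas for conical singularities of Hillairet \cite{Hi} and Ford and Wunsch \cite{FW}; see Hezari, Lu and Rowlett \cite{HLR} for an application to trapezoids. Those formulas do not apply here, since a junction on a curved boundary also emits gliding rays. Guillemin and Melrose \cite{GM} used billiard orbits to recover a symmetric Robin function on an ellipse. Our multiple reflection expansion is in the tradition of Balian and Bloch, as developed by Zelditch \cite{Ze}.

The algebraic part of the argument comes first. In Section \ref{s2}, Galois theory provides many regular collections. In Section \ref{s3}, we deduce Theorem \ref{thm-1.1} from Theorem \ref{thm-1.2}. The other sections prove Theorem \ref{thm-1.2}. Section \ref{s4} sets up the spaces of operators, Section \ref{s5} solves model problems on a radius and on a half-line, and Section \ref{s6} treats propagation through the junctions. The asymptotic formulas are obtained in Section \ref{s7} (see Theorem \ref{thm-7.1}).

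\section{Relations among the lengths}\label{s2}

\begin{prop}\label{prop-2.1}
Fix $a_1,\dots,a_m\in\cA$. If $n_1,\dots,n_m$ are distinct and sufficiently large primes, then $\{(n_i,a_i)\}$ is regular.
\end{prop}

We have $\frac2\pi a\le\ell(n,a)\le a$. Hence a collection of total length at most $\sum a_i$ has at most $N_0$ legs, whose values of $a$ lie in a finite set $\cA_0$. Neither $N_0$ nor $\cA_0$ depends on the $n_i$. Let $\Omega\subset\R$ be the additive group generated by $\frac12\cA_0$ and $2\pi$. Let $K\subset\mathbb C$ be the finitely generated field $\mathbb Q(i,\cA_0,e^{i\Omega})$. For $u$ algebraic over $K$, let $\av(u)$ be the mean of its conjugates. The map $\av$ is $K$-linear, and $|\av(e^{i\alpha})|\le1$ for $\alpha\in\mathbb Q\Omega$.

\begin{lemma}\label{lem-2.2}
For each $\varepsilon>0$ there is an integer $Q\ge1$ so that $|\av(e^{i\alpha})|<\varepsilon$ for all $\alpha\in\mathbb Q\Omega$ outside $Q^{-1}\Omega$.
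\end{lemma}

\begin{proof}
Let $u=e^{i\alpha}$, with $u^n\in K$, and let $K_\infty$ be obtained from $K$ by adjoining all roots of unity. If $u\notin K_\infty$, then $g\mapsto g(u)/u$ is a nontrivial character of $\operatorname{Gal}(\overline K/K_\infty)$, so $\av(u)=0$.

Let $u\in K_\infty$. Then $X^n-u^n$ has abelian Galois group over $K$. A theorem of Schinzel \cite[Theorem 2]{Sc} states that $X^n-c$ has abelian Galois group exactly when $c^{w_n}$ is an $n$-th power in $K$, where $w_n$ is the number of $n$-th roots of unity in $K$. Let $w$ be the finite number of all roots of unity in $K$. It follows that $u^w$ is a root of unity times an element of $K\cap e^{i\mathbb Q\Omega}$. The latter group consists of units of the integral closure of $\Z[i,\cA_0,e^{i\Omega}]$, and the group of these units is finitely generated \cite[Chapter 2]{La}. Thus $u=\zeta v$, where $\zeta$ is a root of unity, $v\in e^{i\Omega/Q_0}$, and $Q_0$ is independent of $\alpha$.

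The field $K_1=K(e^{i\Omega/Q_0})$ is finite and Galois over $K$. If $\zeta$ has order $N$, its conjugates over $K_1$ are the $\zeta^j$ with $j$ in a subgroup of bounded index of $(\Z/N\Z)^\times$. Gauss sums have modulus at most $\sqrt N$, so the mean of these conjugates is $O(\sqrt N/\varphi(N))$, with $\varphi$ the Euler function. This holds for each conjugate of $\zeta$, and all conjugates of $v$ have modulus $1$. Hence $\av(u)=O(\sqrt N/\varphi(N))$. If $|\av(u)|\ge\varepsilon$, then $N$ is bounded, and the lemma follows because $2\pi\in\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-2.1}]
Take any collection of total length $L$. Subtract its length from $\sum\ell(n_i,a_i)$ and group the legs with finite $n$ by angle. This gives
\begin{equation}\label{2a}
\sum_\alpha c_\alpha(e^{i\alpha}-e^{-i\alpha})=ig .
\end{equation}
There are at most $2N_0$ angles, all positive. The integer $c_\alpha$ is the difference between the numbers of chords of angle $\alpha$ in the two collections, and $g\in K$ is the total length of the legs with $n=\infty$, which is bounded.

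Choose $Q$ in Lemma \ref{lem-2.2} for $\varepsilon=1/(8N_0)$. Give $\mathbb Q\Omega$ the Euclidean norm associated with a basis of $\Omega$. There is $n_0$ so that no nonzero sum or difference of two numbers $a/2n$, with $a\in\cA_0$ and $n>n_0$, lies in the lattice $Q^{-1}\Omega$. Call the angles of this form small. For all other angles, $|c_\alpha|\le N_0n_0$. Let $\alpha_*$ maximize $|c_\alpha|$ among the small angles. We multiply (\ref{2a}) by $e^{-i\alpha_*}$ and apply $\av$ to obtain $|c_{\alpha_*}|\le\frac12|c_{\alpha_*}|+C$. Thus all $c_\alpha$ are bounded independently of the $n_i$.

If a leg $(n,a)$ with $a\in\cA_0$ has angle $\alpha_i$, then $n/n_i=a/a_i$ lies in a fixed finite set. Since $n_i$ is a large prime, $n_i$ divides $n$. In particular, the $\alpha_i$ are distinct. Moreover $c_{\alpha_i}$ is a bounded multiple of $n_i$, so it vanishes. The second collection therefore contains each leg $(n_i,a_i)$, and these legs use up its length.
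\end{proof}

\section{Reconstruction of the boundary conditions}\label{s3}

Assertion (3) of Theorem \ref{thm-1.1} clearly implies (1) and (2). We now assume (1) or (2), and let $\cI$ stand for $\cI_1$ or $\cI_2$ accordingly.

Let $a$ range over the lengths of the arcs of $\BB$ and $\BB'$. The entries in (\ref{1b}) take only three values. Hence there is an infinite set of odd primes $n$ on which all the matrices $Y(n,a)$, for both problems, are independent of $n$. Call them $Y_a$ and $Y_a'$. Let $n_1,\dots,n_m$ run through disjoint infinite sets of large primes of this kind. Theorem \ref{thm-1.2} and Proposition \ref{prop-2.1} show that
\begin{equation}\label{3a}
\cI(Y_1,\tau_1;\dots;Y_m,\tau_m)=\cI(Y_1',\tau_1;\dots;Y_m',\tau_m)
\end{equation}
holds for $(Y_i,Y_i')=(Y_{a_i},Y_{a_i}')$ and for $\tau$ in a product of infinite sets. Both sides are rational in $\tau$, so (\ref{3a}) is an identity.

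The $(y,x)$ entry of $Y[\tau]$ is $\tau^{(\gamma_y-\gamma_x)/2}Y_{yx}$, and $\xi(\tau)$ is even. By taking the odd part in each $\tau_i$, we may replace $Y_a$ by $\frac12(Y_a-\gamma Y_a\gamma)$, and likewise for $Y_a'$. We do so; now $Y_a^\dagger=-Y_a^t$. Let $\fg$ be the real Lie algebra of matrices on the disjoint union $\Sigma\sqcup\Sigma'$ generated by the $Y_a\oplus Y_a'$ and their transposes. It is closed under transposition.

The residue computation which follows is the familiar one for correlation functions of currents; compare \cite{FZ}.

\begin{lemma}\label{lem-3.1}
Equation {\rm(\ref{3a})} holds whenever all $Y_i\oplus Y_i'$ belong to $\fg$.
\end{lemma}

\begin{proof}
Replacing $\tau_i$ by $1/\tau_i$ has the effect of replacing $Y_i$ by $Y_i^\dagger$. So (\ref{3a}) holds for all generators. If $\mathcal C$ has at least three arguments, its pole at $\xi_1=\xi_2$ comes from the orderings in which $1$ and $2$ are adjacent. The residue is $\mathcal C$ with these two arguments replaced by $([X_1,X_2],\xi_2)$. In (\ref{1c}), only the terms with $d_1=d_2$ are singular at a generic point of $\tau_1=\tau_2$. Since $-[Y_1^\dagger,Y_2^\dagger]=[Y_1,Y_2]^\dagger$, we obtain
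$$\lim_{\tau_1\to\tau_2}\big(\xi(\tau_1)-\xi(\tau_2)\big)\,\cI(Y_1,\tau_1;Y_2,\tau_2;\dots)=\cI([Y_1,Y_2],\tau_2;\dots).$$
As $m$ is arbitrary, the lemma follows by induction, symmetry and linearity.
\end{proof}

From now on, ``arc'' refers to either problem. An arc $I=[x,y]$ is oriented counterclockwise. For a real function $f$ on the set of arcs, put
$$e(f):=\sum_{I=[x,y]}f(I)\,\gamma_y\,|y\rangle\langle x| .$$

\begin{lemma}\label{lem-3.2}
Let $f$ be the indicator function of a set of arcs, and suppose $e(f)\in\fg$. Then this set contains equally many Robin arcs of $\BB$ and of $\BB'$, and equally many Dirichlet arcs.
\end{lemma}

\begin{proof}
Let $Y$ be the first block of $e(f)$, and let $N_R$ and $N_D$ count the two kinds of arcs of $\BB$ in the set. The definitions give
\begin{align*}
\cI_2(Y,\tau)&=2\xi(\tau)^{-2}\big(\tau^{-1}N_R+\tau N_D\big),\\
\cI_1(Y,\tau_1;Y^t,\tau_2)&=-2\big(\xi(\tau_1)-\xi(\tau_2)\big)^{-2}\Big(\frac{\tau_2}{\tau_1}N_R+\frac{\tau_1}{\tau_2}N_D\Big)+\cdots,
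\end{align*}
where the omitted terms have no pole along $\tau_1=\tau_2$. The first expression determines $N_R$ and $N_D$, and so does the polar part of the second. Apply Lemma \ref{lem-3.1}.
\end{proof}

The matrix $Y_a$ also records legs which pass over several arcs. We next remove these. Let $1_a$ be the indicator function of the arcs of length $a$ and let $e_a=e(1_a)$.

\begin{lemma}\label{lem-3.3}
Each $e_a$ belongs to $\fg$.
\end{lemma}

\begin{proof}
Let $a$ be the length of an arc, and assume the assertion for all $b<a$. By Lemma \ref{lem-3.2}, the arcs shorter than $a$ have the same total length in the two problems. Consequently each problem has an arc of length at least $a$.

Let $\mathcal U$ be the span of all the matrices $|x+a\rangle\langle x|$ in both blocks. The operator $H=\sum_{b<a}\ad(e_b)\ad(e_b^t)$ preserves $\mathcal U$ and $\fg$. It is self-adjoint for the Hilbert--Schmidt product, and its kernel is the common kernel of the $\ad(e_b^t)$. We claim that its kernel in $\mathcal U$ is spanned by those $|x+a\rangle\langle x|$ for which $[x,x+a]$ is an arc.

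Such matrices commute with each $e_b^t$ for $b<a$. Conversely, let $X=\sum c_x|x+a\rangle\langle x|$ lie in the kernel. Suppose $c_x\ne0$, where the arc starting at $x$ has length $b<a$. The $(x+a,x+b)$ entry of $[e_b^t,X]$ can vanish only if $c_{x+b}\ne0$. The interval $(x+b,x+b+a)$ contains the junction $x+a$, so the arc starting at $x+b$ is again shorter than $a$. Iterating, we find that all arcs of that problem are shorter than $a$. This contradiction proves the claim.

The orthogonal projection of $\mathcal U$ on this kernel is a polynomial in $H$. It sends $Y_a\oplus Y_a'$ to $e_a$, because the product of signs in (\ref{1b}) equals $1$ along an arc when $n$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1.1}]
We use the colour refinement argument of graph theory. Let $\mathcal V=\{f:e(f)\in\fg\}$. It contains each $1_a$, and hence contains $1$. Let $I^\pm$ be the two neighbours of the arc $I$, which may coincide, and let $Df(I)=2f(I)-f(I^-)-f(I^+)$. We compute
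$$[e(f),e(1)^t]=\sum_{I=[x,y]}f(I)\big(|y\rangle\langle y|-|x\rangle\langle x|\big),\qquad
\big[[e(f),e(1)^t],e(g)\big]=e(g\,Df).$$
Thus $\mathcal V$ is a module over the algebra $\mathcal V_0$ generated by $1$ and $D\mathcal V$. It follows that $\mathcal V_1=\sum_a1_a\mathcal V_0$ is a unital algebra, that $\mathcal V_1\subset\mathcal V$, and that $D\mathcal V_1\subset\mathcal V_0\subset\mathcal V_1$.

Being an algebra, $\mathcal V_1$ consists of the functions which are constant on the classes of some partition of the arcs. Arcs in one class have the same length. Since $D\mathcal V_1\subset\mathcal V_1$, they also have the same unordered pair of neighbouring classes. By Lemma \ref{lem-3.2}, some class contains a Robin arc $I_0$ of $\BB$ and a Robin arc $I_0'$ of $\BB'$. Number the arcs $I_j$ and $I_j'$ periodically around the two circles, choosing the directions so that $I_1$ and $I_1'$ lie in one class. By induction, $I_j$ and $I_j'$ lie in one class for all $j\ge0$. They therefore have equal lengths, and an isometry maps $C_D$ onto $C_D'$.

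The ground state is positive, so either datum determines the lowest eigenvalue. By unique continuation the ground state does not vanish identically on $C_R$. Hence this eigenvalue is strictly decreasing in $S$, and $S=S'$.
\end{proof}

\section{Spaces of operators}\label{s4}

Small constants $\delta$, $\vartheta$, $\eta$ and a large constant $\mu$ will be fixed in this order, and $\lambda\to\infty$. A quantity is {\it negligible} if it is $O(\lambda^{-\infty})$. We write $s=\Re k$ and $\langle\nu\rangle=1+|\nu|$, and put
$$\cD:=\{k\in\mathbb C:|k-\lambda|<\eta\lambda,\ \Im k>\mu-1\}.$$
This domain is shrunk slightly when we differentiate in $k$.

\begin{definition}
A {\it causal family} is a holomorphic function $T(k)$ on $\cD$, depending on $\lambda$, whose values are operators between two fixed Sobolev spaces on $\partial M$, of norm $O(\lambda^C)$ for some $C$. For a smooth $\phi$ supported close to $1$, set
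$$T_\phi(t):=\frac1{2\pi}\int e^{-ist}\phi(s/\lambda)\,T(s+i\mu)\,ds .$$
\end{definition}

Let $\mathbb X=\partial M\times[-\infty,\infty]$, with points $w=(\theta,\xi)$. A {\it cutoff} is an operator $u(\theta)\psi(-i\lambda^{-1}\partial_\theta)$, where $u$ and $\psi$ are smooth and $\psi$ is constant near each of $\pm\infty$.

\begin{definition}
A point $(t_0,w,w')$ lies outside $\WF(T)$ if there are cutoffs $Q$ and $Q'$, equal to $1$ near $w$ and $w'$, so that $QT_\phi(t)Q'$ is negligible, uniformly for $t$ near $t_0$, for all $\phi$ supported in some neighbourhood of $1$. Two families {\it agree} at the points outside the wave front set of their difference.
\end{definition}

Fix $L>0$. For scalar functions we write $F\equiv F'$ if $(F-F')_\phi(L)$ is negligible for all $\phi$ supported sufficiently close to $1$. The usual semiclassical rules hold:
\begin{itemize}
\item[(W1)] $\WF(T)\subset\{t\ge0\}$ and $\WF(\partial_kT)\subset\WF(T)$.
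\item[(W2)] Each point of $\WF(T_2T_1)$ is of the form $(t_1+t_2,w_2,w_0)$, where $(t_j,w_j,w_{j-1})\in\WF(T_j)$ for $j=1,2$.
\item[(W3)] If $T$ gains two derivatives and $\WF(T)$ has no point $(L,w,w)$, then $\Tr T\equiv0$. If $\WF(T)$ has no point with $t=L$ and $\xi=\xi'=0$, then $\langle T1,1\rangle\equiv0$.
\end{itemize}
Indeed, Stokes' theorem with an almost analytic extension of $\phi$ gives $T_\phi(t)=O(|\lambda t|^{-\infty})$ for $t\le-\varepsilon$, and integration by parts gives
\begin{equation}\label{4a}
(\partial_kT)_\phi(t)=itT_\phi(t)-\lambda^{-1}T_{\phi'}(t).
\end{equation}
This proves (W1). The same decay confines the convolution $(T_2T_1)_{\phi_2\phi_1}=T_{2,\phi_2}*T_{1,\phi_1}$ to a compact interval. Inserting a fine partition of unity on the compact space $\mathbb X$ yields (W2). Such a partition also yields (W3), since the norm from $H^p$ to $H^{p+2}$ controls the trace on a circle.

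A function $q(\nu,k)$ on $\R\times\cD$ acts on $\partial M$ by multiplying $e^{i\nu\theta}$ by $q(\nu,k)$ for $\nu\in\Z$. We call it a {\it multiplier of order} $p$ if it is continuous, holomorphic in $k$, and $O(\lambda^C\langle\nu\rangle^p)$. Errors which are $O(\lambda^{-\infty}\langle\nu\rangle^p)$ are again called negligible. Introduce the closed convex cones
$$\Gamma_\xi:=\begin{cases}\{(\theta,t)\in\R^2:|\theta\operatorname{sgn}\xi-t|\le4\delta t\}&\text{if }\big||\xi|-1\big|\le2\delta,\\ \{(0,0)\}&\text{otherwise.}\end{cases}$$

\begin{definition}\label{def-gl}
A multiplier $q$ is {\it gliding} if the following holds for each $\xi\in[-\infty,\infty]$, for all $\psi$ and $\phi$ supported sufficiently close to $\xi$ and $1$, and for each $\varepsilon>0$. After a negligible change, $f=\psi(\nu/\lambda)\phi(s/\lambda)q(\nu,s+i\mu)$ has its kernel $\iint e^{i(\nu\theta-st)}f\,d\nu\,ds$ supported within distance $\varepsilon$ of $\Gamma_\xi$.
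\end{definition}

We say that $q$ is a {\it symbol} on a range of $\nu$ if, after a negligible change, it extends holomorphically, with the same bound, to $|k-\lambda|<c\lambda$ and to discs of radius $c(\lambda+|\nu|)$ about these $\nu$. By Cauchy's estimates, the condition of Definition \ref{def-gl} then holds there with the cone $\{(0,0)\}$.

Products and $k$-derivatives of gliding multipliers are gliding. The kernel on $\partial M$ is the periodization of the kernel on $\R$, so for gliding $q$ we have
\begin{equation}\label{4b}
\WF(q)\subset\big\{(t,(\theta'+\theta,\xi),(\theta',\xi)):(\theta,t)\in\Gamma_\xi\big\}.
\end{equation}
Let $\kappa\in C_0^\infty(-h,h)$ equal $1$ on $[-h/2,h/2]$. Let $q^\kappa$ be obtained by multiplying the convolution kernel of $q$ on $\R$ by $\kappa(\theta)$. This convolves $q$ in $\nu$ with a fixed Schwartz function, which preserves localization in $\nu/\lambda$. Hence $q^\kappa$ is gliding. The kernel of $q-q^\kappa$ vanishes for $|\theta|<h/2$, so
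\begin{equation}\label{4c}
\WF(q-q^\kappa)\subset\{t\ge h/4\}.
\end{equation}

\section{Model problems}\label{s5}

\subsection{The radial problem}
The map $u|_{\partial M}\mapsto(\partial_r-S)u|_{\partial M}$ on solutions of $\Delta u=k^2u$ multiplies $e^{i\nu\theta}$ by
$$\Lambda(\nu,k):=kJ_\nu'(k)/J_\nu(k)-S .$$

\begin{lemma}\label{lem-5.1}
Let $\Re\nu>0$ and $\rho=(|\nu|^2+|k|^2)^{1/2}$. Suppose that $|\omega|=1$, $\varepsilon>0$, $\varepsilon\rho\ge2|S|$, and
$$\Re\omega\ge\varepsilon,\qquad\Re(\omega\nu^2)\ge\varepsilon\rho^2,\qquad\Re\big(\omega(\nu^2-k^2)\big)\ge\varepsilon\rho^2 .$$
Then $\Lambda$ is holomorphic near $(\nu,k)$ and $\frac12\varepsilon\rho\le\Re(\omega\Lambda)\le|\Lambda|\le2\rho/\varepsilon$. For fixed $\varepsilon$ and large $\rho$, we have $\Lambda=\sqrt{\nu^2-k^2}+O(1)$, with the principal root.
\end{lemma}

\begin{proof}
The function $u(x)=k^{-\nu}J_\nu(ke^x)$ decays as $x\to-\infty$ and satisfies $u''=(\nu^2-k^2e^{2x})u$. For $x\le0$ the coefficient is a convex combination of $\nu^2$ and $\nu^2-k^2$. Put $\mathcal E=\int_{-\infty}^0(|u'|^2+\rho^2|u|^2)\,dx>0$. Integrating the derivatives of $u'\bar u$, $|u|^2$ and $|u'|^2$ gives
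$$\Re\big(\omega u'(0)\overline{u(0)}\big)\ge\varepsilon\mathcal E,\qquad|u(0)|^2\le\mathcal E/\rho,\qquad|u'(0)|^2\le\rho\mathcal E .$$
The bounds follow, since $\Lambda+S=u'(0)/u(0)$. For fixed $\varepsilon$, the hypotheses persist with $\varepsilon/2$ on a ball of radius $c\rho$, so $k\partial_k\Lambda=O(\rho)$. Now use the Riccati equation $k\partial_k\Lambda+(\Lambda+S)^2=\nu^2-k^2$.
\end{proof}

Let $\cS$ be the sector $-\vartheta\le\arg\nu\le0$. Comparing arguments shows that the lemma applies in the following regions, where $|k-\lambda|<\eta\lambda$:
\begin{itemize}
\item[(a)] $\nu\ge(1+\delta)\lambda$, or $\nu\in\cS$ and $|\nu|\ge2\lambda$. Here $\omega=1$ and $\varepsilon$ is fixed.
\item[(b)] $\nu\in\cS$, $|\nu|\ge(1-\delta)\lambda$ and $k\in\cD$. Here $\omega=i\bar k/|k|$ and $\varepsilon=c\mu/\lambda$.
\item[(c)] $\arg\nu=-\vartheta$ and $|\nu|\ge(1-\delta)\lambda$. Here $\omega=ie^{-i\vartheta}$ and $\varepsilon$ is fixed.
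\end{itemize}
It also applies with $\omega=1$ for large real $\nu$ and all $|k|\le\nu/2$. Since $\Lambda$ is even in $k$, this gives $\partial_k\Lambda=O(\lambda/\nu)$ for $\nu\ge4\lambda$.

For smaller $\nu$ we use Hankel functions. Put
$$\Lambda_j:=\frac{kH_\nu^{(j)\prime}(k)}{H_\nu^{(j)}(k)}-S,\qquad W:=\Lambda_1-\Lambda_2,\qquad E:=\frac{H^{(1)}_\nu(k)}{H_\nu^{(2)}(k)} .$$
Then $\Lambda=\Lambda_2+WE/(1+E)$. The $\Lambda_j$ are even in $\nu$, and $E$ is even on the integers. The {\it Debye zone} is the set where $|k-\lambda|<\eta\lambda$ and $\nu/\lambda$ lies in a fixed thin complex neighbourhood of $[-1+\frac\delta2,1-\frac\delta2]$. Write $\nu=k\cos\alpha$ there, with $0<\Re\alpha<\pi$, and let $\Phi=2k\sin\alpha-2\nu\alpha$. Debye's formula \cite[Chapter VIII]{Wa} states that, uniformly in this zone,
$$H_\nu^{(1),(2)}(k)=\big(\tfrac12\pi k\sin\alpha\big)^{-1/2}e^{\pm i(\Phi/2-\pi/4)}\big(1+O(\lambda^{-1})\big).$$
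The remainders are holomorphic, so they may be differentiated. Therefore
\begin{equation}\label{5a}
E=-ie^{i\Phi}\big(1+O(\lambda^{-1})\big),\qquad\Lambda_{1},\Lambda_2=\pm i\sqrt{k^2-\nu^2}+O(1),
\end{equation}
with remainders which are symbols. We have $\partial_k\Phi=2\sin\alpha$ and $\partial_\nu\Phi=-2\alpha$, whence
\begin{equation}\label{5b}
|E|\le Ce^{-c(\Im k-\Im\nu)}\quad\text{if}\quad\Im\nu\le0\le\Im k .
\end{equation}

The factor $E$ describes a wave crossing one chord. We remove from $\Lambda$ the chords which are not nearly tangent to $\partial M$. Let $\chi\in C_0^\infty(-1+\delta,1-\delta)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $[-1+2\delta,1-2\delta]$. Write $\chi$ for $\chi(\nu/\lambda)$ and set
\begin{equation}\label{5c}
V:=\frac{W\chi E}{1+\chi E},\qquad A:=\Lambda-V\qquad\text{for }\nu\ge0 .
\end{equation}
We extend $A$ evenly. Then $A=\Lambda_2$ where $\chi=1$, and (\ref{5c}) holds at all integers. For complex $\nu$ we use an almost analytic extension of $\chi$ which equals $1$ for $|\Re\nu|\le(1-2\delta)\lambda$ and vanishes for $\Re\nu/\lambda\notin\supp\chi$. In the Debye zone, for $\Re\nu\ge0$, we have $A=\Lambda_2(1+O(|E|))$ whenever $E$ is small.

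\begin{prop}\label{prop-5.2}
The multipliers $A$, $A^{-1}$ and $\partial_kA$ are gliding, of orders $1$, $-1$ and $-1$.
\end{prop}

\begin{proof}
The bounds follow from (a), (b), (\ref{5b}) and the estimate for $\partial_k\Lambda$. If $||\xi|-1|>2\delta$, all three are symbols near $\xi$. By evenness it remains to treat $A^{\pm1}$ for $|\xi-1|\le2\delta$. Let $\nu_0$ be real with $|\nu_0/s-1|<3\delta$. Consider the points
$$(\nu,k)=(\nu_0,s+i\mu)+iy(v_1,v_2),\qquad0\le y\le\lambda^{1/2},$$
where $(v_1,v_2)$ is $(1,1+4\delta)$ or $(-1,-1+4\delta)$. We claim that $A^{\pm1}$ is polynomially bounded there.

Suppose first that $\xi\ge1-\delta$, so that $A=\Lambda$. In the first direction, $0\le\arg\nu^2\le\arg k^2-\mu/\lambda$. Thus $1$, $\nu^2$ and $-k^2$ lie in a sector of opening at most $\pi-\mu/\lambda$, and we let $\bar\omega$ bisect it. In the second direction, $\Im\nu^2\le0$ and $\Im(\nu^2-k^2)\le-2s\mu$, and we take $\omega=ie^{-i\mu/(4\lambda)}$. In both cases Lemma \ref{lem-5.1} applies with $\varepsilon=c\mu/\lambda$.

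Suppose next that $\xi<1-\delta$, and let $\cos\alpha=\nu_0/s$. Then $\sin\alpha\le\alpha\le\tan\alpha\le(1+4\delta)\sin\alpha$. In both directions,
$$\Im\Phi=2(\mu+yv_2)\sin\alpha-2yv_1\alpha+o(1)\ge2\mu\sin\alpha+o(1).$$
So $E$ is small, and the claim follows.

The $\bar\partial$ derivatives of $A^{\pm1}$ are negligible at these points, since $y/\lambda\le\lambda^{-1/2}$. The same holds for almost analytic extensions of $\psi$ and $\phi$. By Stokes' theorem we may move the integral in Definition \ref{def-gl} to $y=\lambda^{1/2}$. The exponential has modulus $e^{-y(v_1\theta-v_2t)}$. The kernel is thus uniformly negligible where $v_1\theta-v_2t\ge\varepsilon$, and hence at any fixed positive distance from $\Gamma_\xi$. As $\mu$ is large, the bounds above survive unit changes of $\nu$ and $k$. All derivatives of $A^{\pm1}$ are therefore polynomially bounded, and so is each Schwartz seminorm of the kernel. Interpolating, we find that the kernel is negligible in $L^1$ on the same set, as required.
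\end{proof}

\subsection{The problem on the half-line}
We use the Wiener--Hopf method \cite{No}. The leading factors are those of Sommerfeld's half-plane problem.

\begin{prop}\label{prop-5.3}
There is a factorization $A=A_+A_-$ so that:
\begin{enumerate}
\item $A_\pm$ and $A_\pm^{-1}$ are gliding, of orders $\frac12$ and $-\frac12$.
\item Their convolution kernels on $\R$ are supported in $\pm\theta\ge0$.
\item For $|\nu|\le(1-3\delta)\lambda$, we have $A_\pm=e^{-i\pi/4}\sqrt{k\mp\nu}\,(1+O(\lambda^{-1}))$, and the remainder is a symbol.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda_0=-i\sqrt{k-\nu}\sqrt{k+\nu}$. On $\cS\times\cD$ this is the principal root of $\nu^2-k^2$. We choose $\vartheta$ so that the part of $\cS$ with $\Re\nu\le(1-\delta)\lambda$ lies in the Debye zone. There $A/\Lambda_0$ is close to $1$, by (\ref{5b}). In the rest of $\cS$, the numbers $A=\Lambda$ and $\Lambda_0$ lie in a common open half-plane, by (b). Thus the principal logarithm $b=\log(A/\Lambda_0)$ is smooth on $\cS$. We extend it evenly to $-\cS$. It has three further properties.

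First, $b=O(1/|\nu|)$ for $|\nu|\ge2\lambda$, by (a). Second, $\bar\partial b$ is supported where $(1-2\delta)\lambda\le|\Re\nu|\le\lambda$, and by (\ref{5b}) it is $O(|\Im\nu/\lambda|^Ne^{-c|\Im\nu|})$ for every $N$. Third, let $\nu$ lie on the line $e^{-i\vartheta}\R$ or in a small disc $|\nu|\le c\lambda$. Then $b$ extends holomorphically to the whole disc $|k-\lambda|<\eta\lambda$, and $b=O((\lambda+|\nu|)^{-1})$ there. For $|\nu|\le\lambda/2$ this holds because $A=\Lambda_2$. For $\lambda/2\le|\nu|$ and $0\le\Re\nu\le(1-\delta)\lambda$, it holds because $E=O(e^{-c\lambda})$ if $\eta$ is small. Further out it follows from (c).

Define, first for $\Im\nu>0$ and then on $\R$ by continuity,
$$b_-(\nu):=\frac1{2\pi i}\int_\R\frac{b(\nu')\,d\nu'}{\nu'-\nu},\qquad A_-(\nu):=e^{-i\pi/4}\sqrt{k+\nu}\;e^{b_-(\nu)} .$$
Let $A_+(\nu)=A_-(-\nu)$. The Plemelj formula gives $A=A_+A_-$. For fixed $\lambda$ and $k$, the function $b_-$ is bounded and holomorphic in the upper half-plane. So (2) follows from the Paley--Wiener theorem.

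For $\nu\ge-c\lambda/2$, we move the contour to the line $e^{-i\vartheta}\R$, indented below the origin by a semicircle of radius $c\lambda$. The area term in Stokes' theorem is negligible, by the second property. By the third, the new integral is a symbol of size $O(\lambda^{-1})$. Hence $A_-^{\pm1}$ are symbols for $\nu\ge-c\lambda/2$, with the leading terms stated in (3). The same holds for $A_+^{\pm1}$ for $\nu\le c\lambda/2$. On the complementary ranges we use $A_\pm=A/A_\mp$. Then Proposition \ref{prop-5.2} gives (1), and (\ref{5a}) gives (3).
\end{proof}

\section{A theorem on propagation}\label{s6}

For $g\in H^{-1/2}(\partial M)$, let $f=Gg\in H^{1/2}(\partial M)$ be the solution of
\begin{equation}\label{6a}
\supp f\subset C_R,\qquad\supp(\Lambda f-g)\subset C_D .
\end{equation}
Define $G_A$ in the same way, with $A$ in place of $\Lambda$. Let $\omega=i\bar k/|k|$. By (b), (\ref{5a}) and (\ref{5b}), both $\Re(\omega\Lambda)$ and $\Re(\omega A)$ are at least $c\langle\nu\rangle/\lambda$ on $\Z\times\cD$. The space $C_0^\infty(C_R-\Sigma)$ is dense among the elements of $H^{1/2}$ supported in $C_R$. The Lax--Milgram lemma thus shows that $G$ and $G_A$ are well defined causal families.

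A {\it path} in $\mathbb X$ is a finite succession of steps of three kinds:
\begin{itemize}
\item a {\it glide} from $(\theta',\xi)$ to $(\theta'+\theta,\xi)$, of duration $t$, where $(\theta,t)\in\Gamma_\xi$;
\item a {\it jump} from $(x,\xi')$ to $(x,\xi)$, of duration $0$, where $x\in\Sigma$;
\item a {\it chord} from $(\theta,\xi)$ to $(\theta+2\alpha,\xi)$, of duration $2\sin\alpha$, where $0<\alpha<\pi$ and $\xi=\cos\alpha\in\supp\chi$.
\end{itemize}
A path of duration $t$ from $w'$ to $w$ is said to {\it realize} $(t,w,w')$. By (\ref{5a}), Poisson summation and integration by parts, every point of $\WF(\chi E)$ is realized by one chord. Let $P$ be multiplication by the indicator function of $C_R$ on $L^2$. Every point of $\WF(P)$ is realized by a jump or by a glide of duration $0$.

\begin{theorem}\label{thm-6.1}
Every point of $\WF(G_A)$ is realized by a path of glides and jumps. At a point $(0,(\theta,\xi),(\theta,\xi'))$, the family $G_A$ agrees with
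$$0\ \text{ if }\sigma(\theta)=-1,\qquad A^{-1}\ \text{ if }\sigma(\theta)=1,\qquad A_{\gamma_x}^{-1}PA_{-\gamma_x}^{-1}\ \text{ if }\theta=x\in\Sigma .$$
\end{theorem}

\begin{proof}
Let $10h$ be the length of the shortest arc. Take a smooth partition $u_++u_-=1$ on $\partial M$, where $u_\pm$ vanishes within distance $3h$ of the junctions with $\gamma_x=\mp1$. With the truncation of Section \ref{s4}, put $K_\pm=(A_\pm^{-1})^\kappa$ and $B_\pm=A_\pm^\kappa$. By Proposition \ref{prop-5.3}, these move supports by less than $h$, and only in the direction $\pm$. Set
$$G_0:=\sum_\pm K_\pm PK_\mp u_\pm:H^{-1/2}\to H^{1/2}.$$
The junctions with $\gamma_x=-1$ are the final points of the Robin arcs and the initial points of the Dirichlet arcs. So $K_+PK_-u_+g$ is supported in $C_R$, and $B_-(1-P)K_-u_+g$ is supported in $C_D$. The same holds with the signs reversed. We have
\begin{align*}
AG_0&=1+Z-\sum_\pm B_\mp(1-P)K_\mp u_\pm,\quad\text{where}\\
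Z&:=\sum_\pm\big\{(B_\mp K_\mp-1)+(AK_\pm-B_\mp)PK_\mp\big\}u_\pm .
\end{align*}
Here $Z$ is causal on $H^{-1/2}$. Uniqueness in (\ref{6a}) gives $G_A(1+Z)=G_0$. The two multipliers in parentheses would vanish in the absence of truncation. Hence $\WF(Z)\subset\{t\ge h/4\}$, by (\ref{4c}). Consider
$$G_A=G_0\sum_{j<N}(-Z)^j+G_A(-Z)^N .$$
By (W1) and (W2), the last term has its wave front set in $t\ge Nh/4$. The other terms are finite sums of products of gliding multipliers, $P$ and $u_\pm$. Since $N$ is arbitrary, (\ref{4b}) proves the first assertion.

At points with $t=0$, the family $G_A$ agrees with $G_0$, and therefore with $\sum_\pm A_\pm^{-1}PA_\mp^{-1}u_\pm$. A path of duration $0$ does not change $\theta$. So we may replace $P$ or $u_\pm$ by a constant if it is constant near $\theta$. This proves the second assertion.
\end{proof}

Let $\chi_1\in C_0^\infty(-1+\delta,1-\delta)$ equal $1$ near $\supp\chi$. Define the {\it reflection operator}
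$$\cR:=-(1+G_AW)\chi_1(\nu/\lambda).$$
Let $|\xi|,|\xi'|<1-3\delta$. If $\theta\notin\Sigma$, then at $(0,(\theta,\xi),(\theta,\xi))$ the family $\cR$ agrees with the symbol $-1$ or $-\Lambda_1/\Lambda_2$. In either case this symbol is
\begin{equation}\label{6b}
\sigma(\theta)+O(\lambda^{-1}).
\end{equation}
The off-diagonal entries of $P$ in the basis $e^{i\nu\theta}$ are $\sum_x\gamma_xe^{-i(\nu-\nu')x}/(2\pi i(\nu-\nu'))$. For separated frequencies, the term indexed by $x$ has its wave front set over $x$. Moreover $W=-2A_+A_-(1+O(\lambda^{-1}))$. Thus if $x\in\Sigma$ and $\xi\ne\xi'$, then at $(0,(x,\xi),(x,\xi'))$ the family $\cR$ agrees with the matrix
\begin{equation}\label{6c}
\frac{\gamma_xe^{-i(\nu-\nu')x}}{\pi i(\nu-\nu')}\left(\frac{k-\gamma_x\nu'}{k-\gamma_x\nu}\right)^{1/2}\big(1+O(\lambda^{-1})\big).
\end{equation}
The remainders are symbols. Both local models are understood to be cut off smoothly to small intervals about the frequencies in question.

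\section{The main term in the asymptotics}\label{s7}

Put
$$F_1(k):=\Tr(\partial_k\Lambda\,G),\qquad F_2(k):=\int_{\partial M}G1\,d\theta .$$

\begin{theorem}\label{thm-7.1}
Let $\cO$ be a regular collection of $m$ legs, of total length $L$, and set
$$c_\cO:=\prod_{j=1}^m(-i)^{n_j+1}e^{i\pi/4}\Big(\frac{\sin\alpha_j}{\pi n_j}\Big)^{1/2}.$$
Let $\mu$ be large and let $\phi$ be supported sufficiently close to $1$. Then
\begin{align*}
(F_1)_\phi(L)&=\frac{-iL\,c_\cO}{2\pi e^{\mu L}}\,\lambda^{1-m/2}\Big\{\cI_1(\cO,\BB)\int\phi(z)z^{-m/2}dz+O(\lambda^{-1})\Big\}\quad\text{if }m\ge2,\\
(F_2)_\phi(L)&=\frac{c_\cO}{2\pi e^{\mu L}}\,\lambda^{-1-m/2}\Big\{\cI_2(\cO,\BB)\int\phi(z)z^{-2-m/2}dz+O(\lambda^{-1})\Big\}.
\end{align*}
\end{theorem}

\subsection{The contributing paths}
Call a path {\it relevant} if it has duration $L$ and either is closed or begins and ends with $\xi=0$. We cut such a path at its jumps, cyclically in the closed case, and discard the pieces of duration $0$. The coordinate $\xi$ is constant on each remaining piece.

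\begin{lemma}\label{lem-7.2}
If $\delta$ is small, the pieces of a relevant path are the $m$ legs of $\cO$, each run once in one of the two directions. Each consists of chords, starts and ends in $\Sigma$, and has no intermediate vertex in $\Sigma$.
\end{lemma}

\begin{proof}
Measure the advance of each chord along the shorter arc. A piece joins two junctions, or is closed, or runs along a diameter. So its advance $a$ belongs to $\cA$. If $|\xi|<1-2\delta$, the piece is a leg $(n,a)$ and has duration $\ell(n,a)$. Otherwise $||\xi|-1|\le2\delta$, and its duration $t$ satisfies $|a-t|\le4\delta t$. The number of pieces and the values of $a$ are thus bounded independently of $\delta$.

Suppose that pieces of the second kind occur for a sequence $\delta\to0$. Along a subsequence, the duration of each piece converges to some $\ell(n,a)$, with $n=\infty$ at least once. These limits add up to $L$, which contradicts regularity. So for small $\delta$ the pieces are legs, and they form the collection $\cO$. No piece runs along a diameter, because $\alpha_j<\frac\pi2$. A piece without endpoints on $\Sigma$ could therefore only be a closed path without jumps. Closed paths are used only for $m\ge2$, and we consider them only in that case, so this does not occur. Finally, an intermediate vertex in $\Sigma$ would split a leg into two legs of the same total length, again contradicting regularity.
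\end{proof}

We fix such a $\delta$, with $\cos\alpha_j<1-3\delta$ for all $j$. Let $N=\sum n_j$.

\subsection{The multiple reflection expansion}
Let $U=\cR\chi E$. The definitions give $(1+G_AV)G=G_A$ and
\begin{equation}\label{7a}
1+G_AV=(1-U)(1+\chi E)^{-1},\qquad(1-U)^{-1}=(1+\chi E)^{-1}(1-GV).
\end{equation}
In particular $(1-U)^{-1}$ is causal. The operators $U$ and $V$ have finite rank. Using $\partial_kG_A=-G_A(\partial_kA)G_A$ and $G_AVG=G_A-G$, we find
$$\partial_k\log\det(1+G_AV)=F_1-\Tr(\partial_kA\,G_A).$$
Consequently
\begin{align*}
F_1&=\Tr(\partial_kA\,G_A)-\Tr\big((1+\chi E)^{-1}\chi\partial_kE\big)-\Tr\big((1-U)^{-1}\partial_kU\big),\\
F_2&=\big\langle(1+\chi E)(1-U)^{-1}G_A1,1\big\rangle .
\end{align*}
Each chord has duration at least $2\sqrt\delta$. By (W1)--(W3), we may replace the inverses by sufficiently long finite geometric sums. Theorem \ref{thm-6.1} and (W3) show that a term can contribute at $L$ only through a relevant path. By Lemma \ref{lem-7.2}, such a path has exactly $N$ chords, has no diameter, and changes $\xi$ at least once. The first trace involves no chords and the second involves no jumps. Therefore
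\begin{equation}\label{7b}
F_1\equiv-\frac1N\,\partial_k\Tr U^N,\qquad F_2\equiv\langle U^NG_A1,1\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{thm-7.1}}
Along a relevant path, record the points of $\mathbb X$ reached before and after each factor $\cR$, $\chi E$ or $G_A$ in (\ref{7b}). We call this sequence an {\it itinerary}. By Lemma \ref{lem-7.2}, there are finitely many itineraries, and every factor $\cR$ or $G_A$ is traversed in time $0$.

Choose cutoffs $Q_w$ with small disjoint supports, equal to $1$ near the points $w$ which occur. Insert $1=\sum_wQ_w+(1-\sum_wQ_w)$ at each place in the product. By (W2) and (W3), only those terms survive whose sequence of cutoffs follows an itinerary. In such a term we may replace each $\cR$ by its local model, since a product containing the difference has no relevant path. The model is (\ref{6b}) at an intermediate vertex of a leg. It is (\ref{6c}) at the end of a leg, because the values $\pm\cos\alpha_j$ and $0$ are distinct. The initial factor $G_A$ in $F_2$ is replaced by the model for $-\cR W^{-1}$.

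The resulting product of models admits only the given itinerary. Indeed, (\ref{6c}) fixes the junctions, and the equation $2n_j\arccos|\xi|=a_j$ modulo $2\pi$ has just one solution in each small frequency interval. The same argument therefore allows us to remove the $Q_w$ again.

Let the $j$-th leg run from $x$ to $y=x+d_ja_j$, where $d_j=\pm1$. In the Fourier basis the product is now an $m$-fold sum over integers $\nu_j$ near $d_j\lambda\cos\alpha_j$. Its amplitude is a symbol and its phase is
$$\sum_j\big\{|\nu_j|a_j+n_j\Phi(|\nu_j|,k)\big\}.$$
The fixed imaginary part of $k$ can be absorbed in the amplitude. The phase is stationary at $|\nu_j|=k\cos\alpha_j$. Its value there is $kL$, and its Hessian is diagonal with entries $2n_j/(k\sin\alpha_j)$. Poisson summation and stationary phase give $e^{ikL}(1+O(\lambda^{-1}))$ times a product of the following factors. Each leg contributes
$$(-i)^{n_j}e^{i\pi/4}\Big(\frac{\pi k\sin\alpha_j}{n_j}\Big)^{1/2}\cdot\gamma_y\prod_{l=1}^{n_j-1}\sigma\Big(x+\frac{ld_ja_j}{n_j}\Big)\Big(\frac{1-\gamma_yd_j\cos\alpha_j}{1-\gamma_xd_j\cos\alpha_j}\Big)^{1/2}.$$
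The expression after the dot is the $(y,x)$ entry of $Y(n_j,a_j)^{(d_j)}[\tau_j^{d_j}]$. Each passage through a junction from $\xi'$ to $\xi$ contributes $1/(\pi ik(\xi-\xi'))$.

A closed itinerary is specified by a cyclic ordering of the legs, their directions, their endpoints, and one of $N$ choices of the first chord. Summing over the endpoints produces the trace in $\mathcal C$. Hence
$$\frac1N\Tr U^N\equiv c_\cO\,k^{-m/2}e^{ikL}\big(\cI_1(\cO,\BB)+O(\lambda^{-1})\big).$$
For $F_2$, the legs are linearly ordered, with $\xi=0$ at both ends, and the initial junction $x$ supplies a further sign $\gamma_x$. This is the effect of the pair $(\gamma\mathbf1\mathbf1^t,0)$. There is one more junction, a factor $2\pi$ from the integral, and a factor $-1/W(0,k)$ with $W(0,k)=2ik+O(1)$. To leading order these multiply to $2\pi(\pi ik)^{-1}(-2ik)^{-1}=k^{-2}$. Hence
$$F_2\equiv c_\cO\,k^{-2-m/2}e^{ikL}\big(\cI_2(\cO,\BB)+O(\lambda^{-1})\big).$$
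We integrate against $e^{-isL}\phi(s/\lambda)$ and use (\ref{4a}) and (\ref{7b}). \qed

\subsection{Proof of Theorem \ref{thm-1.2}}
Let $R_\BB=(\Delta_\BB-k^2)^{-1}$. Let $R_D$ be the resolvent of the pure Dirichlet problem and let $\Pi:H^{-1/2}(\partial M)\to L^2(M)$ be its Poisson operator. Green's formula gives $\partial_rR_D=-\Pi^t$ on $\partial M$, and $\Pi^t\Pi=-(2k)^{-1}\partial_k\Lambda$, where the transpose is bilinear. By (\ref{1a}) and (\ref{6a}),
$$R_\BB-R_D=\Pi G\Pi^t .$$
This operator is of trace class, as it factors twice through the Hilbert--Schmidt inclusion $H^{1/2}\subset H^{-1/2}$. Since $\Pi^t1=J_1(k)/(kJ_0(k))$, we obtain
\begin{equation}\label{7c}
F_1=-2k\Tr(R_\BB-R_D),\qquad F_2=\Big(\frac{kJ_0(k)}{J_1(k)}\Big)^2\int_M(R_\BB-R_D)1\,dx .
\end{equation}

If the two spectra coincide, the derivative of $\Tr(R_\BB-R_{\BB'})$ with respect to $k^2$ is $\Tr R_\BB^2-\Tr R_{\BB'}^2=0$. The two functions $F_1$ then differ by a constant multiple of $k$, and $k\equiv0$. If the two heat contents coincide, then the Laplace transform and analytic continuation give $\int_MR_\BB1\,dx=\int_MR_{\BB'}1\,dx$. The two functions $F_2$ are then equal, by (\ref{7c}).

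In either case, apply Theorem \ref{thm-7.1} to both problems with the same $\mu$ and the same nonzero $\phi\ge0$. The constant $c_\cO$ is nonzero and independent of the boundary condition, so the corresponding invariants agree. Theorem \ref{thm-1.2} follows, and with it Theorem \ref{thm-1.1}. \qed

\end{document}
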